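\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\newtheorem*{volumethm}{Volume Theorem~\ref{thm:volume}}
\newtheorem*{raythm}{Ray Theorem~\ref{thm:ray}}
\newtheorem*{fixedthm}{Fixed Set Theorem~\ref{thm:fixed}}
\newtheorem*{trivialthm}{Triviality Theorem~\ref{thm:trivial}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gammahat}{\widehat{\Gamma}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\dist}{\mathrm{dist}}
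\newcommand{\id}{\mathrm{id}}

\title{Big mapping class groups acting on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the mapping class group of the sphere minus a Cantor set has no nontrivial
action by homeomorphisms on a compact manifold of any dimension, and that no big mapping
class group acts faithfully on a compact manifold preserving volume.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a Cantor set $K$ in the plane, and write $\Gamma$ and $\Gammahat$ for the mapping class
groups of $\R^2-K$ and $S^2-K$. Calegari--Chen \cite{CC} classified the actions of $\Gamma$ on
the circle: up to semiconjugacy and orientation there is one nontrivial action, on the
{\em simple circle}. That action is built from the puncture at infinity. One would like to know
what happens when the puncture is filled in, and what happens in higher dimensions. Mapping class
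groups of finite type act on Thurston's spheres of projective measured laminations, whether or
not there is a puncture, and they act on compact moduli spaces of flat bundles preserving volume.

We show that big mapping class groups behave quite differently. The group $\Gammahat$ has no
nontrivial action on any compact manifold, and no big mapping class group has a faithful
volume-preserving one. These results hold in every dimension, for actions of the abstract groups by
homeomorphisms.

\medskip

The standard obstruction to such actions is torsion. By Mann--Su \cite{MannSu}, a group containing
all finite groups cannot act faithfully on a compact manifold, and by Aougab--Patel--Vlamis
\cite{APV} this covers many surfaces of infinite genus. It says nothing about $\Gammahat$, whose
finite subgroups all embed in $\mathrm{SO}(3)$, as follows from \cite{ACCL}. Chen--He \cite{ChenHe} proved that
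$\Gamma$ and $\Gammahat$ do not lift to the homeomorphism groups of their own surfaces, but it
seems to have been unknown whether $\Gammahat$ could act on $S^2$ in some other way.
Chen--Mann \cite{ChenMann} described the orbits of homeomorphism groups of manifolds acting in all
dimensions. Their method compares the dimension of an orbit with that of the ambient manifold,
and does not apply to totally disconnected groups such as ours.

\medskip

{\noindent \bf Statement of Results.}
In \S~\ref{sec:cube} we prove the lemma that takes the place of this comparison. A mapping class
which can be conjugated close to the identity acts by a map homotopic to the identity. Composing
such homotopies for mapping classes supported far apart produces an essential cube in the manifold.
So in dimension $d$, a point can be moved appreciably by at most $d$ independent parts of the
surface.

\medskip

In \S~\ref{sec:beads} we apply this to an arbitrary surface of infinite type.

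\begin{volumethm}
Let $S$ be a surface of infinite type. Neither $\Mod(S)$ nor any subgroup of finite index
acts faithfully on a compact manifold preserving a probability measure of full support.
\end{volumethm}

The first half of the argument of \cite{CC} shows that every nontrivial action of $\Gamma$ on the circle
contains an image of the set $R$ of {\em short rays}, the isotopy classes of embedded arcs from
$\infty$ to $K$. We extend this to all dimensions.

\begin{raythm}
Let $\Gamma$ act on a compact manifold $M$. Every minimal set is either a point, or the closure
of the image of an equivariant map $P:R\to M$ which takes rays with distinct endpoints to distinct
points. Every invariant probability measure is supported on $\Fix(\Gamma)$.
\end{raythm}

\medskip

\S~\ref{sec:retraction}--\ref{sec:rotations} concern the group
$\Mod(\R^2,X)=\pi_0\Homeo^+(\R^2,X)$, where $X\subset\R^2$ is nonempty, closed and totally
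disconnected. Call $X$ {\em repetitive} if it is homeomorphic to $X\times\N$. One example is a Cantor
set minus a point. Others are the countable ordinals $\omega^\alpha$ with $\alpha\ge1$, for which
$\Mod(\R^2,X)$ is the full mapping class group of $\R^2-X$; the case $\alpha=1$ is the flute
surface.

\begin{fixedthm}
Let $X$ be repetitive or a Cantor set, and let $G=\Mod(\R^2,X)$ act continuously on a compact
manifold. For all large $j$, the set $\Fix(G)$ is equal to the fixed set of a single rotation of
order $2^j$.
\end{fixedthm}

Two consequences are that $\Gamma$ has a global fixed point on every compact manifold of nonzero Euler
characteristic, and that its action on $K$ does not extend to any compact manifold containing $K$.

\medskip

The main result is proved in \S~\ref{sec:trivial}.

\begin{trivialthm}
For every compact manifold $M$, every homomorphism $\Gammahat\to\Homeo(M)$ is trivial. So is every
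continuous homomorphism $\Mod(\R^2,X)\to\Homeo(M)$ with $X$ repetitive.
\end{trivialthm}

Compactness cannot be dropped, since $\Gammahat$ acts faithfully on an open 3-manifold; see
Remark~\ref{rmk:sharp}. The first assertion follows from the second by Mann's automatic
continuity theorem \cite{Mann}. The second is proved in four steps. Let $F$ be the global fixed set.

\begin{enumerate}
\item{The cube lemma shows that most translates of any point lie near $F$.}
\item{Most of them lie near a single point of $F$, which defines an invariant retraction $M\to F$.}
\item{By the Fixed Set Theorem, an infinite group of rotations acts on $M-F$ with stabilizers of
bounded order.}
\item{Unless $F=M$, statements (2) and (3) together contradict Poincar\'e duality.}
\end{enumerate}

\section{The cube lemma}\label{sec:cube}

Throughout the paper $M$ is a compact topological manifold of dimension $d$, possibly disconnected
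or with boundary, with a fixed metric $\dist$. An {\em action} is a homomorphism of abstract groups
to $\Homeo(M)$. Put $\|g\|=\sup_x\dist(gx,x)$, so that $\|gh\|\le\|g\|+\|h\|$ and
$\|g^{-1}\|=\|g\|$. We say that $g$ {\em $\delta$-moves} $x$ if $\dist(gx,x)\ge\delta$.

Surfaces are connected and orientable, without boundary unless stated, and mapping classes preserve
orientation. We use one letter for a homeomorphism of a surface, its mapping class, and its image in
$\Homeo(M)$. Mapping class groups carry the quotient of the compact-open topology. Mann \cite{Mann}
proved that every homomorphism from $\Gamma$ or $\Gammahat$ to a separable topological group is
continuous. In particular, all actions of these two groups on $M$ are continuous.

\begin{lemma}[Cube]\label{lem:cube}
For every $g\in\Homeo(M)$ and $\delta>0$ there is $\epsilon=\epsilon(g,\delta)>0$ with the following
property. Let $k_0,\dots,k_d\in\Homeo(M)$, put $g_i=k_i^{-1}gk_i$, and suppose that for each $i$
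there is a sequence $a_{i,n}\in\Homeo(M)$ such that
\begin{enumerate}
\item{$a_{i,n}\,g_i\,a_{i,n}^{-1}\to\id$ as $n\to\infty$; and}
\item{$\|k_j\,a_{i,n}\,k_j^{-1}\|\le\epsilon$ for all $n$ and all $j\ne i$.}
\end{enumerate}
Then there is no $z\in M$ for which $g$ $\delta$-moves all of $k_0z,\dots,k_dz$.
\end{lemma}
\begin{proof}
Choose $\epsilon$ so that $3d\epsilon\le\delta/4$, and so that $\dist(x,y)\le3d\epsilon$ implies
$\dist(gx,gy)\le\delta/4$. Define metrics $\dist_j(x,y)=\dist(k_jx,k_jy)$, and suppose that
$\dist_j(g_jz,z)\ge\delta$ for every $j$.

Since $M$ is a compact ANR, a map close to the identity is joined to it by a small homotopy. So by (1)
we can take $a_i=a_{i,n}$ with $n$ so large that there is a homotopy of maps $u_i^t:M\to M$ from $\id$ to
$a_ig_ia_i^{-1}$, each of which moves points by at most $\epsilon$ in all the metrics $\dist_j$.
Then $g_i^t=a_i^{-1}u_i^ta_i$ is a homotopy from $\id$ to $g_i$. By (2), $g_i^t$ moves points
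by at most $3\epsilon$ in $\dist_j$ whenever $j\neq i$. Define
$$\phi:[0,1]^{d+1}\to M,\qquad \phi(t_0,\dots,t_d)=g_0^{t_0}\circ\cdots\circ g_d^{t_d}(z).$$
If $t_j=0$ then $\dist_j(\phi(t),z)\le3d\epsilon\le\delta/4$. If $t_j=1$ then $\phi(t)=Ag_jBz$,
where $A$ and $B$ each move points by at most $3d\epsilon$ in $\dist_j$. Since
$\dist_j(g_jx,g_jy)=\dist(gk_jx,gk_jy)$, we get $\dist_j(\phi(t),g_jz)\le\delta/2$. Thus each
pair of opposite faces of the cube has disjoint images.

In a separable metric space of dimension $d$, any $d+1$ pairs of disjoint closed sets can be
separated by closed sets with empty common intersection \cite[III.5]{HW}. The preimages of these
sets under $\phi$ separate the $d+1$ pairs of opposite faces of the cube, and have empty
intersection. This is impossible by Brouwer's theorem \cite[IV.1]{HW}.
\end{proof}

\section{Beads and invariant measures}\label{sec:beads}

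A {\em bead} is a once-punctured disk, a disk minus a Cantor set, or a torus with one boundary
component. Cut a small round hole in the closed upper half-plane around each point of
$\Z\times\Z_{>0}$, and glue a copy of the same bead into every hole. We call the result a
{\em beaded half-plane}.

Every surface $S$ of infinite type contains a beaded half-plane $\Pi$ as a closed subsurface. For $S$
has infinite genus, or infinitely many isolated planar ends, or else is a surface of finite type
minus a Cantor set. In each case there is a sequence of disjoint beads of one kind converging to
an end. String them along a proper ray and take a regular neighborhood.

Fix $\Pi\subset S$, and an action of $\Mod(S)$ on $M$ which need not be continuous. We describe
subsets of $\Pi$ in terms of the underlying half-plane. A {\em disk in $\Pi$} is a closed disk $D$ in
the interior of the half-plane whose boundary misses the holes, and $G_D$ is the group of mapping
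classes supported in the corresponding subsurface. Two disjoint disks with the same number of beads
can be {\em exchanged}, by a homeomorphism supported near the two disks and any chosen arc joining
them in the complement of the beads. Put
$$N_\Pi=\bigcup_D\,[G_D,G_D].$$
This is a directed union, hence a subgroup of $\Mod(S)$, and it is nontrivial.

The next lemma supplies as much continuity as we need. Its proof is the diagonal argument used
for automatic continuity by Rosendal \cite{Rosendal} and Mann \cite{Mann}.

\begin{lemma}\label{lem:small}
For every $\epsilon>0$ there is a compact subset $C$ of the half-plane such that
$\|[u,v]\|\le\epsilon$ whenever $u,v\in G_D$ for a disk $D$ disjoint from $C$.
\end{lemma}
\begin{proof}
Suppose first that a countably infinite product of groups $\prod_i A_i$ acts on $M$. We claim there is an
index $i$ such that every $x\in A_i$ is the $i$th coordinate of some $w$ with $\|w\|\le\epsilon/4$.
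Since $\Homeo(M)$ is separable, it is covered by countably many left translates of
$\{h:\|h\|\le\epsilon/8\}$. Index their preimages in the product as $T_i$. Some $T_i$ projects onto $A_i$,
since otherwise we could choose the coordinates of an element lying in no $T_i$. Take $w=t^{-1}t'$,
where $t,t'\in T_i$ have $i$th coordinates $1$ and $x$. This proves the claim.

If the lemma fails, there is a locally finite sequence of disjoint disks $D_n$, and there are $u_n,v_n$ in
the group $H_n$ of homeomorphisms supported in $D_n$, with $\|[u_n,v_n]\|>\epsilon$. The full
product $\prod_nH_n$ maps to $\Mod(S)$. Partition $\N$ into infinitely many infinite blocks. By the claim
there is a block $J$ on which every element of $\prod_{n\in J}H_n$ agrees with some $w$ satisfying
$\|w\|\le\epsilon/4$. Applying the claim again to $\prod_{n\in J}H_n$ gives $n\in J$ and an element $w'$ of
this smaller product, with $n$th coordinate $v_n$ and $\|w'\|\le\epsilon/4$. Choose $w$ as above with
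coordinate $u_n$ at $n$ and $1$ on the rest of $J$. Then $[u_n,v_n]=[w,w']$ has norm at most
$\epsilon$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rare}
Let $\Phi$ be a finite set of commutators of elements of $G_D$, let $\delta>0$, and let $N\in\N$. There are
$k_1,\dots,k_N\in\Mod(S)$ such that for every $z\in M$, each $g\in\Phi$ $\delta$-moves $k_iz$ for at
most $d$ indices $i$.
\end{lemma}
\begin{proof}
Let $\epsilon=\min_{g\in\Phi}\epsilon(g,\delta)$, and let $C\supset D$ be as in
Lemma~\ref{lem:small}. Choose disjoint half-strips
$W_i=[x_i-\frac12,x_i+\frac12]\times[\frac12,\infty)$, with $x_i\in\Z$, which miss $C$. In the interior of
$W_i$ choose a disk $D_i$ with as many beads as $D$. Let $k_j$ exchange $D_j$ and $D$ along an arc
missing the other strips, so that $k_j$ is the identity on $W_i$ for $i\ne j$. For $g\in\Phi$, the element
$g_i=k_i^{-1}gk_i$ is a commutator in $G_{D_i}$.

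Given $n$, choose two more such disks $D',D''$ in $W_i$ above height $n$, with $D_i,D',D''$
disjoint. Working inside $W_i$, let $u$ exchange $D_i$ and $D'$ and fix $D''$, and let $v$ exchange
$D'$ and $D''$ and fix $D_i$. Then $a_{i,n}=[u,v]$ permutes the three disks cyclically. So
$a_{i,n}g_ia_{i,n}^{-1}$ is a commutator in $G_{D'}$ or $G_{D''}$, and it tends to $\id$ by
Lemma~\ref{lem:small}. The same lemma gives $\|a_{i,n}\|\le\epsilon$, and $a_{i,n}$ commutes with
$k_j$ for $j\neq i$. Now apply Lemma~\ref{lem:cube} to any $d+1$ of the indices.
\end{proof}

\begin{prop}\label{prop:fix}
The group $N_\Pi$ fixes a point in every nonempty closed invariant subset of $M$, and it fixes
pointwise the support of every invariant probability measure.
\end{prop}
\begin{proof}
Let $Z$ be closed and invariant, and $z\in Z$. If $N>d\,|\Phi|$ in Lemma~\ref{lem:rare}, then some
$k_iz\in Z$ is not $\delta$-moved by any element of $\Phi$. Since $D$, $\Phi$ and $\delta$ are
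arbitrary, compactness gives a point of $Z$ fixed by $N_\Pi$.

Let $\mu$ be an invariant probability measure, $g$ a commutator in some $G_D$, and $A$ the set of
points $\delta$-moved by $g$. No point lies in more than $d$ of the $N$ sets $k_i^{-1}A$, so
$\mu(A)\le d/N$ for every $N$. Hence the open set of points moved by $g$ has measure zero, and
misses the support of $\mu$.
\end{proof}

\begin{thm}[Volume]\label{thm:volume}
Let $S$ be a surface of infinite type. Neither $\Mod(S)$ nor any subgroup of finite index
acts faithfully on a compact manifold preserving a probability measure of full support.
\end{thm}
\begin{proof}
For $\Mod(S)$ itself, $N_\Pi$ acts trivially by Proposition~\ref{prop:fix}. A faithful action of this kind by a
subgroup of finite index would induce one of $\Mod(S)$ on finitely many disjoint copies of the manifold.
\end{proof}

Now we specialize to $\Gamma$. For a short ray $\gamma$, write $\Gamma_\gamma$ for its stabilizer,
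and $\Gamma_{(\gamma)}$ for the group of classes with a representative equal to the identity near
$\gamma$ and its endpoint. We use three facts from \cite[Lemmas 6.4, 6.6 and 6.8]{CC} and their proofs:
\begin{enumerate}
\item[(R1)]{every element of $\Gamma_{(\gamma)}$ is a commutator in $\Gamma_{(\gamma)}$;}
\item[(R2)]{every element of $\Gamma_\gamma$ differs from one of $\Gamma_{(\gamma)}$ by a class
supported arbitrarily near the endpoint, so that $\Gamma_{(\gamma)}$ is dense in $\Gamma_\gamma$; and}
\item[(R3)]{if $\gamma,\gamma'$ have distinct endpoints then $\Gamma_{(\gamma)}$ and
$\Gamma_{(\gamma')}$ generate $\Gamma$.}
\end{enumerate}

\begin{thm}[Ray]\label{thm:ray}
Let $\Gamma$ act on a compact manifold $M$. Every minimal set is either a point, or the closure
of the image of an equivariant map $P:R\to M$ which takes rays with distinct endpoints to distinct
points. Every invariant probability measure is supported on $\Fix(\Gamma)$.
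\end{thm}
\begin{proof}
Let $\gamma$ end at $e\in K$. Thicken $\gamma$ to a closed disk $T\subset S^2$ which contains $\infty$ and
$\gamma-e$ in its interior, and meets $K$ only at $e\in\partial T$. Since $K-e$ is a disjoint
union of Cantor sets converging to $e$, the surface $\Pi=S^2-\mathrm{int}(T)-K$ is a beaded
half-plane. The union of the groups $G_D$ is $\Gamma_{(\gamma)}$, so $N_\Pi=\Gamma_{(\gamma)}$ by (R1).

By Proposition~\ref{prop:fix}, (R2) and continuity, each minimal set contains a point $y$ fixed by
$\Gamma_\gamma$. Since $\Gamma$ is transitive on $R$, we can define $P(g\gamma)=gy$. If $P$ identifies
two rays with distinct endpoints, their image is fixed by $\Gamma$ by (R3), and the minimal set is a
point. The last assertion follows from Proposition~\ref{prop:fix} and (R3).
\end{proof}

\section{Retraction to the fixed set}\label{sec:retraction}

We will use the following {\em change of coordinates} principle, which is part of the classification of
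surfaces \cite{Richards,BM}. Let $\Sigma$ be a plane, a closed half-plane or a compact planar surface, and
let $Y,Y'$ be homeomorphic closed totally disconnected subsets of $\Sigma$ missing $\partial\Sigma$.
Then $Y$ is taken to $Y'$ by an orientation-preserving homeomorphism of $\Sigma$ which is the identity on
$\partial\Sigma$.

In this section $X$ is repetitive, $G=\Mod(\R^2,X)$ acts continuously on $M$, and $F=\Fix(G)$.
Homeomorphisms of the plane are understood to preserve $X$, and a {\em disk} is a closed disk
whose boundary misses $X$. Continuity means in particular that
$$\eta(B)=\sup\{\|g\|: g\text{ is the identity on }B\}$$
tends to zero as the disk $B$ exhausts the plane.

Since $X\cong X\times\N$, every compact open subset of $X$ has compact open copies in $X$ arbitrarily far
away. Such a copy can be cut out by a distant disk. So by change of coordinates, every disk $B$ has
arbitrarily distant {\em copies}: images of orientation-preserving embeddings $e:B\to\R^2$
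with $e^{-1}(X)=X\cap B$.

If $e(B)$ is disjoint from $B$, then $e$ and $e^{-1}$ extend to a compactly supported homeomorphism
exchanging the two disks. It can be taken to be the identity on any finitely many further disks, if all the
disks are pairwise disjoint. Passing through a distant copy, we see that every such embedding $e$
extends to a compactly supported homeomorphism. In particular, compactly supported classes are
dense in $G$.

\begin{defn}
A family of homeomorphisms $k_i$ is {\em $B$-disjoint} if the disks $k_i^{-1}(B)$ are pairwise
disjoint.
\end{defn}

\begin{lemma}\label{lem:local}
For every open set $O\supset F$ there are a disk $B$ and an integer $m$ such that, for every
$B$-disjoint family and every $z\in M$, we have $k_iz\in O$ for all but at most $m$ indices $i$.
\end{lemma}
\begin{proof}
Each point of the compact set $M-O$ is moved by some compactly supported class. So there are
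$\delta>0$ and a finite set $\Phi$ of such classes for which each point of $M-O$ is $\delta$-moved by
some $g\in\Phi$. Choose $B$ to contain their supports, with $\eta(B)\le\epsilon(g,\delta)$ for all $g\in\Phi$.

Let $g\in\Phi$, and let $k_0,\dots,k_d$ be $B$-disjoint. Let $a_{i,n}$ exchange $k_i^{-1}(B)$ with a copy
at distance at least $n$ from the origin, and be the identity on $k_j^{-1}(B)$ for $j\ne i$. It conjugates
$k_i^{-1}gk_i$ to a class supported in that copy, and $k_ja_{i,n}k_j^{-1}$ is the identity on $B$ for $j\neq i$.
So both hypotheses of Lemma~\ref{lem:cube} hold, and we may take $m=d\,|\Phi|$.
\end{proof}

Note that the conclusion persists when $B$ is enlarged. Next we compare the points $k_iz$ with
each other, by enclosing the disks in pairs.

\begin{lemma}\label{lem:majority}
For every $\delta>0$ there are a disk $B$ and an integer $m$ with the following property. For every
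$B$-disjoint family and every $z\in M$, after discarding at most $2m$ indices, the points $k_iz$ form a set of
diameter at most $3\delta$.
\end{lemma}
\begin{proof}
Choose $B$ with $\eta(B)\le\delta$, and a homeomorphism $s$ with $s^{-1}(B)$ disjoint from $B$.
Apply Lemma~\ref{lem:local} to $O=\{x:\dist(sx,x)<\delta\}$. We get an integer $m$ and a disk $B'$,
whose interior we may assume contains $B\cup s^{-1}(B)$. Let $A$ be the part of $X\cap B'$ outside
these two disks.

Consider two indices $i\ne j$ of a $B$-disjoint family. Join $k_i^{-1}(B)$, $k_j^{-1}(B)$ and a distant
disk cutting out a copy of $A$ by thin bands missing $X$, and thicken the result slightly to a disk $E$.
By change of coordinates, $E$ is a copy of $B'$ under an embedding $e$ equal to $k_i^{-1}$ on $B$ and to
$k_j^{-1}s$ on $s^{-1}(B)$. Extend $e$ to the plane, and let $\ell$ be the inverse. Both
$k_i\ell^{-1}$ and $k_j(s\ell)^{-1}$ are the identity on $B$, so
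$$\dist(k_iz,\ell z)\le\delta\quad\text{and}\quad\dist(k_jz,s\ell z)\le\delta.$$
Call the pair $\{i,j\}$ {\em bad} if $\dist(k_iz,k_jz)>3\delta$. For a bad pair, $\ell z\notin O$.

The complement of $X$ and finitely many disjoint disks is connected. So for any finite set of disjoint pairs
the disks $E$ can be chosen disjoint, and then the maps $\ell$ form a $B'$-disjoint family. Hence a maximal set of
disjoint bad pairs has at most $m$ members. Discard their indices.
\end{proof}

\begin{thm}[Retraction]\label{thm:retraction}
There is a continuous map $f:M\to F$ which is the identity on $F$, and satisfies $f(gz)=f(z)$ for all
$g\in G$. In particular $F$ is nonempty.
\end{thm}
\begin{proof}
Say that a sequence $k_n$ {\em escapes} if, for every disk $B$, the disks $k_n^{-1}(B)$ eventually leave
every compact set. Such sequences exist. For any $B$, two escaping sequences have subsequences
which together form a $B$-disjoint family. So by Lemma~\ref{lem:majority}, if $k_n$ and $k'_n$ escape and
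$k_nz$ and $k'_nz$ both converge, the limits agree. Since $M$ is compact, it follows that
$$f(z)=\lim_{n\to\infty}k_nz$$
exists and does not depend on the escaping sequence. If $k_n$ escapes then so do $k_ng$ and $gk_n$.
The first gives $f(gz)=f(z)$, and the second gives $f(z)\in F$. Clearly $f$ is the identity on $F$.

It remains to check continuity. Given $\delta$, take $B$ and $m$ from Lemma~\ref{lem:majority}, and fix a
$B$-disjoint escaping sequence. For each $z$ we have $\dist(k_nz,f(z))\le3\delta$ for all but at most $2m$
values of $n$. So for any $z,z'$, one of the first $4m+1$ indices works for both, and
$$\dist(f(z),f(z'))\le6\delta+\max_{n\le4m+1}\dist(k_nz,k_nz').$$
The last term tends to zero as $z'\to z$.
\end{proof}

\section{Rotations}\label{sec:rotations}

In this section $X$ is repetitive or a Cantor set, and $G=\Mod(\R^2,X)$. In both cases $X$ is
homeomorphic to the disjoint union of any finite number of copies of itself. Moreover
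\begin{equation}\label{eq:absorb}
X\sqcup A\cong X\quad\text{for every clopen subset }A\subset X.
\end{equation}
In the repetitive case this holds because $X\cong(A\times\N)\sqcup((X-A)\times\N)$.

A {\em sector} is a closed region $W$ of the plane with $W\cap X\cong X$, bounded by two proper rays which
miss $X$ and meet only at their common initial point, the {\em apex}. By change of coordinates, an
orientation-preserving homeomorphism between the boundaries of two sectors extends to the sectors,
respecting $X$.

\begin{defn}
A {\em rotation of order $n\ge2$} is a homeomorphism $r$ of order $n$ preserving $X$, for which the plane is
tiled counterclockwise by sectors $W_i$, $i\in\Z/n$, with a common apex and with $r(W_i)=W_{i+1}$.
\end{defn}

Rotations of every order exist, and any two of the same order are conjugate. The $q$th power of a
rotation of order $qn$ is a rotation of order $n$. So every rotation of order $n$ is such a power, and
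we can choose rotations $r_j$ of order $6^j$ with $r_{j+1}^6=r_j$. They generate a copy of
$\Z[1/6]/\Z$, whose subgroup of order $q$ we denote by $Q_q$.

Consider a rotation $r$ of order $n$. For a cyclic interval $I\subset\Z/n$, let
$W_I=\bigcup_{i\in I}W_i$, and let $G_I$ be the group of classes supported in $W_I$. If $n=qm$ and
$|I|\le m$, then
$$\Delta_q(g)=\prod_{i=0}^{q-1}r^{im}\,g\,r^{-im}$$
defines a homomorphism from $G_I$ to the centralizer of $r^m$.

\begin{lemma}\label{lem:mather}
Let $J\neq\Z/n$ be obtained from $I$ by adding one index at each end. Then every $g\in G_I$ is a
commutator of elements of $G_J$.
\end{lemma}
\begin{proof}
This is Mather's trick \cite{Mather}. After an isotopy, $g$ is supported in a closed subset $Y_0$ of the
interior of $W_I$ which contains $X\cap W_I$. We take $Y_0$ to be a half-plane if $X$ is repetitive, and a disk
if $X$ is a Cantor set.

There is a copy of $X$ in $W_J$ on each side of $W_I$. Suppose $X$ is repetitive. Then each of these is a
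locally finite union of infinitely many copies of $X$. By change of coordinates, we can identify $W_J$ with the
upper half-plane so that $Y_0=[0,\frac12]\times[1,\infty)$ and $X\cap W_J$ is the union of the horizontal
integer translates of $X\cap Y_0$. Let $h$ be translation by $1$, tapered to the identity at the boundary. If $X$
is a Cantor set, take instead $h\in G_J$ for which the disks $h^i(Y_0)$ are disjoint and shrink to a point
of $X$ as $i\to\infty$. In both cases $x=\prod_{i\ge0}h^igh^{-i}$ is a homeomorphism supported in $W_J$, and $g=[x,h]$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $n=qm$ with $m\ge4$. If a subgroup of $G$ contains $\Delta_q(G_I)$ whenever $|I|=3$, then it does so
whenever $|I|<m$.
\end{lemma}
\begin{proof}
Let $3<|I|<m$, and let $j$ be the last index of $I$. There is a homeomorphism $c$ supported in
$W_{j-1}\cup W_j\cup W_{j+1}$ which takes $W_{j-1}\cup W_j$ to $W_{j-1}$, and $W_{j+1}$ to
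$W_j\cup W_{j+1}$. It conjugates $G_I$ to $G_{I-\{j\}}$. Since $\Delta_q$ is a homomorphism on
$G_{I\cup\{j+1\}}$, the lemma follows by induction on $|I|$.
\end{proof}

The next proof plays off the centralizers of two rotations of coprime orders. Lei Chen
\cite{ChenBraid} used this device for the realization problem, as did Chen--He \cite{ChenHe}. In their setting the
two rotations act on a surface, and visibly have the same fixed set. Here that has to be proved.

\begin{thm}[Fixed Set]\label{thm:fixed}
Let $X$ be repetitive or a Cantor set, and let $G=\Mod(\R^2,X)$ act continuously on a compact
manifold. For all large $j$, the set $\Fix(G)$ is equal to the fixed set of a single rotation of
order $2^j$; that is, $\Fix(G)=\Fix(Q_{2^j})$.
\end{thm}
\begin{proof}
By doubling we may assume that $M$ is closed. We use two facts from Smith theory; see
\cite[Chapters I and V]{Borel} or \cite[\S V.16]{BredonSheaf}. The fixed set of a finite $p$-group acting on $M$
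has finitely many components, each a mod $p$ cohomology manifold. And a mod $p$ cohomology manifold which is a
proper closed subset of a connected one has smaller dimension.

For $p=2$ or $3$, list the numbers of components of $\Fix(Q_{p^j})$ of dimensions $d,d-1,\dots,0$.
This list decreases lexicographically whenever the fixed set shrinks, so the fixed sets stabilize. Take any
$j\ge2$ beyond which both are constant, and put
$$a=2^j,\qquad b=3^j,\qquad n=6ab,\qquad r=r_{j+1}.$$
For $q\in\{a,b\}$ let $H_q\subset G$ be the pointwise stabilizer of $\Fix(Q_q)$. It is normalized by every
element that commutes with $Q_q$. By the choice of $j$ we have $Q_{2a}\subset H_a$ and $Q_{3b}\subset H_b$. We
must show that $H_a=G$.

\smallskip
{\em Step 1: for $q\in\{a,b\}$ and $m=n/q$, the group $H_q$ contains $\Delta_q(G_I)$ whenever $|I|<m$.}
Let $s=r^{m/2}$ if $q=a$, and $s=r^{m/3}$ if $q=b$, so that $s\in H_q$. Let $|J|=5$ and
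$x,y\in\Delta_q(G_J)$. Both $x$ and $y$ normalize $H_q$, so $[[x,s],y]\in H_q$. Since $m/3\ge5$, the
element $sx^{-1}s^{-1}$ is supported in different sectors from $x$ and $y$, and commutes with them.
Therefore $[[x,s],y]=[x,y]$. Now apply Lemmas~\ref{lem:mather} and \ref{lem:spread}.

\smallskip
{\em Step 2: $H_a=H_b$.}
Let $c$ be supported in $W_0\cup\dots\cup W_3$, taking $W_0$ to $W_0\cup W_1$, agreeing with $r$ on
$W_1$, and taking $W_2\cup W_3$ to $W_3$. The homeomorphism $\Delta_q(c)^{-1}r$ commutes with $r^m$ and is the
identity on $W_1$. So it equals $\Delta_q(c')$, where $c'$ is supported in $W_2\cup\dots\cup W_m$. By
Step 1, $r\in H_q$. Hence $\Fix(Q_a)=\Fix(r)=\Fix(Q_b)$. Write $H=H_a=H_b$.

\smallskip
{\em Step 3: $H$ contains $G_I$ whenever $|I|<n$.}
Let $|J|=5$ and $x,y\in G_J$. The subgroups of orders $a$ and $b$ in $\Z/n$ meet trivially, and both consist of
multiples of $6$. So the only sectors on which $\Delta_a(x)$ and $\Delta_b(y)$ can both be nontrivial are those
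in $W_J$. Thus $[x,y]=[\Delta_a(x),\Delta_b(y)]\in H$. Apply Lemma~\ref{lem:mather}, and then
Lemma~\ref{lem:spread} with $q=1$.

\smallskip
{\em Step 4: $H=G$.}
Let $Y\subset W_0$ be a sector with the same apex $o$. By \eqref{eq:absorb}, the two remaining pieces of
$W_{-1}\cup W_0\cup W_1$ are sectors, so some element of $G_{\{-1,0,1\}}$ takes $Y$ to $W_0$. By Step 3, $H$
therefore contains every class which is the identity on $Y$. We now use the fact that $o$ is not a marked point.

Suppose $X$ is repetitive, and let $D$ be any disk. Let $\lambda$ be a boundary ray of $W_0$. By sliding
along $\lambda$, we can isotope $D$ off $\lambda$ without moving $X$. Then $D$ misses a sector
$Y\subset W_0$, made of a thin strip along $\lambda$ and all of $W_0$ outside some compact set. Indeed $Y\cap X$
contains a clopen copy of $X$, so is homeomorphic to $X$ by \eqref{eq:absorb}. Thus $H$ contains all compactly
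supported classes. Since $H$ is closed, $H=G$.

Suppose $X$ is a Cantor set, and let $\gamma$ be a short ray in the interior of $W_0$. Join $o$ to
$\gamma$ by an arc in $W_0-X$. Any element of $\Gamma_{(\gamma)}$ is supported in a disk missing $\gamma$, and we can
slide this disk off the arc. It then misses a thin sector $Y\subset W_0$ around the arc and $\gamma$. Thus
$\Gamma_{(\gamma)}\subset H$ for every such $\gamma$, and $H=\Gamma$ by (R3).
\end{proof}

The rest of this section gives two applications to $\Gamma$, which are not needed for the main theorem.

\begin{corr}
If $\chi(M)\ne0$ then every action of $\Gamma$ on $M$ has a global fixed point.
\end{corr}
\begin{proof}
The group $\Gamma$ has no nontrivial countable quotient \cite{CCnormal,Vlamis}, so it acts trivially on
$H_*(M;\mathbb{Q})$. Every rotation therefore has Lefschetz number $\chi(M)$, and has a fixed point.
\end{proof}

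For the second application we need a standard consequence of Smith theory.

\begin{lemma}\label{lem:persist}
Let $M$ be closed, and let $t_i\to t$ in $\Homeo(M)$, with $t_i^{2^j}=\id$ for all $i$. Then every fixed
point of $t$ is a limit of fixed points of the $t_i$.
\end{lemma}
\begin{proof}
Call a chain $A_0\subset\dots\subset A_\ell$ of compact subsets of $M$ {\em null} if each inclusion induces
zero on reduced mod $2$ \v{C}ech cohomology. We include degree $-1$, so that $A_1$ must be nonempty. Suppose an
involution preserves each term of a null chain. The Borel spectral sequence of the pair
$(\mathrm{cone}(A_s),A_s)$ has at most $d+2$ nonzero rows, so any $d+2$ consecutive inclusions induce zero on its
equivariant cohomology. In high degrees this cohomology is the sum of all the cohomology groups of the fixed pair
\cite[\S VII.1]{BredonGroups}. Hence the fixed sets in $A_0,A_{d+2},A_{2(d+2)},\dots$ form a null chain.
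Repeating this $j$ times shows that a $t_i$-invariant null chain with $\ell=(d+2)^j$ contains a fixed point of $t_i$.

In any neighborhood of a fixed point of $t$, choose closed balls $B_0,\dots,B_{\ell+1}$ around it such that the
$t$-orbit of $B_s$ lies in the interior of $B_{s+1}$. For large $i$ the same holds for the
$t_i$-orbit $A_s$ of $B_s$. Since $A_s\subset B_{s+1}\subset A_{s+1}$, this chain is null.
\end{proof}

\begin{corr}\label{cor:cantor}
For any action of $\Gamma$ on a compact manifold $M$, every equivariant map $K\to M$ is constant. In
particular, the map $P$ of Theorem~\ref{thm:ray} does not factor through the endpoints of the rays.
\end{corr}
\begin{proof}
We may assume $M$ is closed. Take $j$ as in Theorem~\ref{thm:fixed}. Choose coordinates in which $K$ contains the
origin, misses each circle of radius $1/i$, and is invariant under the rigid rotation $t$ through $2\pi/2^j$. Arrange
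also that $K-0$ misses the $t$-orbit of the positive real axis. There is a homeomorphism $h_i$ of the plane, supported
in the disk of radius $1/i$, which takes $K$ to a $t$-invariant Cantor set missing both the origin and this orbit. Then
$t_i=h_i^{-1}th_i$ is a rotation of order $2^j$ in our sense, and $t_i\to t$ in $\Gamma$. All such rotations are
conjugate, so $\Fix(t_i)=\Fix(\Gamma)$. By Lemma~\ref{lem:persist}, $\Fix(t)=\Fix(\Gamma)$. An equivariant map
therefore sends $0\in K$ to a global fixed point, and is constant because $\Gamma$ is transitive on $K$.
\end{proof}

\section{Triviality of $\Gammahat$ actions}\label{sec:trivial}

The last ingredient is a variant of the principle, going back to Conner--Floyd \cite{CF}, that a
map of odd prime period on a closed oriented manifold of positive dimension cannot have just one fixed point.
We need no assumption on the local structure of the fixed set.

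\begin{prop}\label{prop:CF}
Let $A=\Z[1/2]/\Z$ act on a closed connected oriented manifold $M$, with fixed set $F$. Suppose that $F$ is also
the fixed set of the subgroup $A_0$ of order $2^j$, and that there is an $A$-invariant retraction $f:M\to F$.
Then $F=M$.
\end{prop}
\begin{proof}
Suppose not. Then $f$, regarded as a map from $M$ to itself, is not onto and has degree zero. The group $A$ is
divisible, so it preserves orientation. We use integer coefficients.

Put $N=d+1$, and let $C\subset A$ have order $2^n$ with $n>jN$. Let $C$ act freely on $S^{2N+1}$ by complex
scalars, with quotient the lens space $L$. Then $H^{2N}(L)=\Z/2^n$ is generated by $u^N$, where $u\in H^2(L)$ is
the Chern class of a faithful character of $C$. The class $v=2^ju$ comes from a character $\chi$ with kernel $A_0$,
and $v^N\ne0$.

Let $V=(M\times S^{2N+1})/C$. This is a closed oriented manifold, with a bundle projection $p:V\to L$
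whose fiber is $M$. It contains $F\times L$, and $f$ induces a map $\bar f:V\to V$ which retracts $V$ onto
$F\times L$. Pick $x\in F$, let $\theta_0\in H^d(V)$ be Poincar\'e dual to the section $\{x\}\times L$, and put
$$\theta=\theta_0-\bar f^*\theta_0 .$$
The class $\theta_0$ evaluates to $\pm1$ on a fiber. So does $\theta$, because $f$ has degree zero. Hence
$p_*(\theta\cap[V])=\pm[L]$, and
$$p_*\big((p^*v^N\cup\theta)\cap[V]\big)=\pm\,v^N\cap[L]\ne0.$$

On the other hand, $\bar f$ is homotopic to the inclusion on some neighborhood of $F\times L$, so $\theta$
vanishes there. We claim that $p^*v^N$ vanishes on $V-(F\times L)$. The stabilizer in $C$ of a point of $M-F$ does
not contain $A_0$. Since the subgroups of $C$ are nested, it is contained in $A_0=\ker\chi$. So $\chi$
defines a line bundle on the orbit space $(M-F)/C$, whose pullback to $V-(F\times L)$ has Chern class $p^*v$. This
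orbit space has dimension $d$, because open maps with finite fibers between separable metric spaces preserve
dimension \cite[\S1.12]{Engelking}. Since $2N>d$, the claim follows.

Thus $\theta$ and $p^*v^N$ vanish on two open sets which cover $V$. Their cup product is then zero, a
contradiction.
\end{proof}

\begin{thm}[Triviality]\label{thm:trivial}
For every compact manifold $M$, every homomorphism $\Gammahat\to\Homeo(M)$ is trivial. So is every
continuous homomorphism $\Mod(\R^2,X)\to\Homeo(M)$ with $X$ repetitive.
\end{thm}
\begin{proof}
Let $X$ be repetitive, and let $G=\Mod(\R^2,X)$ act continuously. A compactly supported class has conjugates
tending to the identity, so it permutes the components of $M$ trivially. By density the same is true of all of $G$,
and we may assume $M$ is connected. The action extends continuously to the double of $M$ if there is
boundary, and lifts continuously to the orientation cover if $M$ is not orientable. So we may also assume that $M$ is
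closed and oriented.

Let $F=\Fix(G)$ and $A=\bigcup_jQ_{2^j}\cong\Z[1/2]/\Z$. By Theorem~\ref{thm:fixed},
$F=\Fix(A)=\Fix(Q_{2^j})$ for some $j$. By Theorem~\ref{thm:retraction} there is an $A$-invariant retraction
$M\to F$. Proposition~\ref{prop:CF} gives $F=M$, which is the second assertion.

Now let $\Gammahat$ act on $M$. The action is continuous by \cite{Mann}. Given $e\in K$, identify $S^2-e$ with
the plane. The set $X=K-e$ is homeomorphic to $K\times\N$, so it is repetitive. There is a continuous homomorphism
from $\Mod(\R^2,X)$ onto the stabilizer of $e$ in $\Gammahat$, and so this stabilizer acts trivially. These
stabilizers generate $\Gammahat$, by (R3) and the surjection $\Gamma\to\Gammahat$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
The theorem is not local, either in the manifold or in the group. Give $S^2-K$ a hyperbolic metric built from
pairs of pants with cuffs of length $1$. Lifts of homeomorphisms act on the circle at infinity of the universal cover;
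compare \cite{Calegari}. The space of positively oriented triples in that circle, modulo $\pi_1$, is the unit
tangent bundle. So by a well-known construction, $\Gammahat$ acts faithfully on an open 3-manifold.

Also, the classes supported in three disjoint disks which partition $K$ form an open subgroup of $\Gammahat$. It is
the product of three copies of the mapping class group of a disk minus a Cantor set, and each factor acts faithfully on
the line covering the conical circle of \cite{CC}. So $\Gammahat$ has a subgroup of countable index which acts
faithfully on a compact interval.
\end{rmk}

Our arguments leave two natural questions open. Theorem~\ref{thm:trivial} needs both rotations of large order and the
freedom to displace any compact subsurface, and Theorem~\ref{thm:ray} produces a map from $R$ but no map back to the
circle.

\begin{quest}
Let $S$ be a closed surface of positive genus. Does every action of $\Mod(S-K)$ on a compact manifold factor
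through $\Mod(S)$?
\end{quest}

\begin{quest}
Let $\Gamma$ act on a compact manifold. Does every minimal set with more than one point admit a continuous
equivariant map to the simple circle?
\end{quest}

\end{document}
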